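\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[dHYM connections and uniform K-stability]{Deformed Hermitian Yang-Mills connections, scalar curvature and uniform K-stability}
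\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlitzer and Stoppa coupled the deformed Hermitian Yang-Mills (dHYM) equation to scalar curvature, and predicted that the resulting system is governed by a mixture of K-stability and Bridgeland-type stability. We prove the variational form of this prediction on projective manifolds of any dimension $n$, for phases $\theta\le\pi/(n-1)$ and in the small radius limit. Positivity of explicit intersection numbers on test configurations is equivalent to coercivity of the Mabuchi functional of the system. It is also equivalent to solvability of the dHYM equation together with the existence of a nonempty compact set of finite energy minimisers. The main new ingredient is a linear entropy bound for dHYM-type equations along a degeneration. We also show that the two stabilities do not decouple: for any positive coupling constant, the system has no solution near a dHYM wall defined by a subvariety of codimension at least three. We do not prove that minimisers are smooth.
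\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge2$. Fix rational $(1,1)$-classes $[\omega]$ and $[B]$, with $[\omega]$ ample, and suppose that $\int_X(B+\ii\omega)^n\in\R_{>0}e^{\ii\theta}$. Schlitzer and Stoppa \cite{SS} derived from a moment map the equations
\begin{equation}\label{coupled}
\begin{cases}
\im\big(e^{-\ii\theta}(B+\ii\omega)^n\big)=0\\[2pt]
s(\omega)-\alpha\,\dfrac{\re\big(e^{-\ii\theta}(B+\ii\omega)^n\big)}{\omega^n}=\text{const}
\end{cases}
\end{equation}
for a K\"ahler form $\omega$ and a closed form $B$ in these classes. Here $s(\omega)$ is the scalar curvature and $\alpha>0$ is a coupling constant. In their notation $B=-\ii F(h)$ and $\theta=\hat\theta+n\pi/2$. The first line is the \emph{deformed Hermitian Yang-Mills (dHYM) equation}. We always consider its branch $\sum_i\arccot\lambda_i=\theta\in(0,\pi)$, where the $\lambda_i$ are the eigenvalues of $\omega^{-1}B$.

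Without the coupling, each equation has its own stability theory. The dHYM equation is governed by the Bridgeland-type inequalities
\begin{equation}\label{Bridgeland}
\im\Big(e^{-\ii\theta}\int_V(B+\ii\omega)^{\dim V}\Big)<0
\end{equation}
for proper subvarieties $V\subset X$, see \cite{CY,GChen,DP2}. Constant scalar curvature K\"ahler (cscK) metrics are governed by uniform K-stability, see \cite{CC,Li,Tru}. The expectation put forward in \cite{SS} is that \eqref{coupled} obeys a mixture of the two.

Several steps have been taken since. Scarpa and Stoppa \cite{ScS} proposed an extension of K-stability to complexified K\"ahler classes and solved the equations in some toric cases. Scarpa \cite{Sca} introduced the corresponding K-energy and used it to prove uniqueness results. On surfaces the dHYM equation is a Monge-Amp\`ere equation, and \eqref{coupled} is a version of the coupled cscK equations of Datar and Pingali \cite{DP1}. For those equations Futaki and Shi \cite{FS1,FS2} showed that existence implies coercivity and uniform K-stability.

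\vskip.5cm

In this paper we go in the other direction, from algebraic geometry to analysis, in every dimension. To a test configuration $\cX$ with classes $\cA$, $\cB'$ extending $[\omega]$, $[B]$ we attach the number
\begin{equation}\label{invariantIntro}
M^{\NA}(\cA)+\frac{\alpha}{n+1}\Big(\im\big(e^{-\ii\theta}(\cB'+\ii\cA)^{n+1}\big)-\hat r\,\cA^{n+1}\Big).
\end{equation}
Here $M^{\NA}$ is the non-Archimedean Mabuchi functional and $\hat r=|\int(B+\ii\omega)^n|/\int\omega^n$. For $\theta\le\pi/(n-1)$ we prove that uniform positivity of \eqref{invariantIntro} is equivalent to coercivity of the Mabuchi functional of \eqref{coupled}, and that it yields finite energy solutions (Theorem \ref{MainThm}). This range contains all phases on surfaces and the hypercritical phases on threefolds.

The argument follows the variational scheme of Berman, Boucksom and Jonsson \cite{BBJ}, which extracts a destabilising geodesic ray and approximates it by test configurations. Both steps need an entropy bound. The functional of \eqref{coupled} contains the entropy of $\omega$, but no entropy term for $B$. Moreover, its remaining terms are not weakly continuous in $B$. We show that the missing bound comes from the dHYM equation itself, once $\omega$ is made to degenerate with bounded curvature (Proposition \ref{EntropyProp}).

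\begin{rmk}\label{LimitsRmk}
Our results fall short of a full Yau-Tian-Donaldson theorem for \eqref{coupled}. We do not prove that the finite energy solutions are smooth, which would require an analogue of the estimates of \cite{CC}. We do not treat phases above $\pi/(n-1)$, and we do not work modulo automorphisms. In the presence of Hamiltonian holomorphic vector fields, the relevant statement is Theorem \ref{ThresholdThm}.
\end{rmk}

Precise statements are given in Section \ref{BackSec}.

\section{Background and main results}\label{BackSec}

\subsection{Monge-Amp\`ere form of the equations}
Set $\chi=B-\cot(\theta)\,\omega$, $a=[\omega]$ and $b=[\chi]$. The class $b$ is rational, because $\cot\theta$ is a ratio of intersection numbers. As in \cite{DP2}, we expand $B+\ii\omega=\chi+e^{\ii\theta}\omega/\sin\theta$ and find
\[
\im\big(e^{-\ii\theta}(B+\ii\omega)^n\big)=-\sin\theta\Big(\chi^n-\sum_{k=0}^{n-1}c_k\,\chi^k\wedge\omega^{n-k}\Big),
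\]
where
\begin{equation}\label{ck}
c_k=\binom nk\frac{\sin((n-k-1)\theta)}{\sin^{n-k+1}\theta}.
\end{equation}
These coefficients are nonnegative when $\theta\le\pi/(n-1)$. In that range a solution lies on our branch if and only if $\chi>0$, so we may assume that $b$ is ample.

We therefore fix, for the rest of the paper, ample rational classes $a,b$ and real numbers $c_0,\dots,c_{n-1}\ge0$ with $b^n=\sum_kc_k\,b^ka^{n-k}$. We study the equations
\begin{equation}\label{system}
\begin{cases}
\chi^n=\sum_kc_k\,\chi^k\wedge\omega^{n-k}\\[2pt]
s(\omega)-\alpha\sum_k\dfrac{n-k}{k+1}\,c_k\,\dfrac{\chi^{k+1}\wedge\omega^{n-k-1}}{\omega^n}=\text{const}
\end{cases}
\end{equation}
for K\"ahler forms $\omega\in a$, $\chi\in b$. With the coefficients \eqref{ck}, and with $\alpha\sin\theta$ in place of $\alpha$, this is \eqref{coupled}. If only $c_{n-1}$ is nonzero it is the small radius limit of \cite{SS}. If only $c_0$ is nonzero it is the system of \cite{DP1}, with a coupling constant.

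For a subvariety $V$ of codimension $m$, with $1\le m\le n-1$, put
\[
\Gamma_V=\Big(\binom nm b^{n-m}-\sum_{k\ge m}c_k\binom km b^{k-m}a^{n-k}\Big)\cdot V.
\]
We say that $(a,b)$ is \emph{dHYM-stable} if $\Gamma_V>0$ for all such $V$. For the coefficients \eqref{ck} this is \eqref{Bridgeland}.

\subsection{The Mabuchi functional}
Let $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$, and normalise the Ricci form to lie in $c_1(X)$. Fix K\"ahler forms $\omega_0\in a$, $\chi_0\in b$, and write $\omega=\omega_0+dd^c\varphi$, $\chi=\chi_0+dd^c\psi$. The potentials $\varphi,\psi$ range over the finite energy spaces $\cE^1(\omega_0)$, $\cE^1(\chi_0)$.

For potentials $u_i$ of forms $\eta_i$, the energy pairing is the symmetric expression
\[
\langle u_0,\dots,u_n\rangle=\sum_{j=0}^n\int_Xu_j\bigwedge_{i<j}(\eta_i+dd^cu_i)\wedge\bigwedge_{i>j}\eta_i .
\]
We write $\langle\psi^j\varphi^{n+1-j}\rangle$ when $j$ entries equal $\psi$ and the others equal $\varphi$. Aubin's functional is $J(\varphi)=\int\varphi\,\omega_0^n-\langle\varphi^{n+1}\rangle/(n+1)$, and $J(\psi)$ is defined in the same way. The K-energy $M$ satisfies $M(0)=0$ and $dM=-\int\dot\varphi\,(s(\omega)-\hat s)\,\omega^n$. Set
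\begin{equation}\label{G}
G(\varphi,\psi)=\sum_{k=0}^{n-1}\frac{c_k}{k+1}\langle\psi^{k+1}\varphi^{n-k}\rangle-\frac{\langle\psi^{n+1}\rangle}{n+1}-\kappa\,\frac{\langle\varphi^{n+1}\rangle}{n+1},
\end{equation}
where $\kappa$ is chosen so that $G$ is unchanged by adding constants to $\varphi$ or $\psi$. The smooth critical points of
\[
\cM(\varphi,\psi)=M(\varphi)+\alpha\,G(\varphi,\psi)
\]
are the solutions of \eqref{system}. For \eqref{coupled} this is essentially the functional of \cite{Sca}.

When $(a,b)$ is dHYM-stable we eliminate $\psi$ by setting
\[
\Phi(\varphi)=\inf_{\psi}G(\varphi,\psi),\qquad\cM_{\red}=M+\alpha\,\Phi .
\]
For a smooth K\"ahler potential $\varphi$, the infimum is attained at the solution of the first equation in \eqref{system}. A \emph{finite energy solution} is a minimiser of $\cM_{\red}$ on $\cE^1(\omega_0)$, normalised by $\langle\varphi^{n+1}\rangle=0$. The name is justified by the following fact, proved in Section \ref{ReducedSec}.

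\begin{prop}\label{SmoothProp}
If $(\omega,\chi)$ solves \eqref{system}, then $(a,b)$ is dHYM-stable and the potentials of $(\omega,\chi)$ minimise $\cM$. Conversely, a finite energy solution which is a smooth K\"ahler potential gives a solution of \eqref{system}.
\end{prop}

\subsection{Stability}
A \emph{test configuration} for $a$ consists of the following data. The first is a normal projective variety $\cX$ with a $\mathbb C^*$-equivariant birational morphism to $X\times\PP^1$, which is an isomorphism away from the central fibre $\cX_0$. The second is a relatively semiample class $\cA=a+D$, where $D$ is a $\mathbb Q$-Cartier divisor supported on $\cX_0$. We omit pullbacks from the notation.

Test configurations $\cA$ for $a$ and $\cB$ for $b$ can always be placed on a common $\cX$. As in \cite{BHJ1}, put
\begin{align*}
M^{\NA}(\cA)&=\big(K_{\cX/\PP^1}+\cX_{0,\red}-\cX_0\big)\cdot\cA^n+\frac{\hat s}{n+1}\,\cA^{n+1},\\
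J^{\NA}(\cA)&=\cA\cdot a^n-\frac{1}{n+1}\,\cA^{n+1}.
\end{align*}
Define $G^{\NA}(\cA,\cB)$ by replacing each pairing $\langle\psi^j\varphi^{n+1-j}\rangle$ in \eqref{G} with $\cB^j\cdot\cA^{n+1-j}$, and let
\[
\cM^{\NA}(\cA,\cB)=M^{\NA}(\cA)+\alpha\,G^{\NA}(\cA,\cB).
\]
For \eqref{coupled} this is \eqref{invariantIntro}, with $\cB'=\cB+\cot(\theta)\cA$. We call $(a,b)$ \emph{uniformly K-stable} at coupling $\alpha$ if there is $\delta>0$ such that, for all $\cA$ and $\cB$,
\[
\cM^{\NA}(\cA,\cB)\ge\delta\big(J^{\NA}(\cA)+J^{\NA}(\cB)\big).
\]

\begin{thm}\label{MainThm}
For every $\alpha>0$ the following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(a,b)$ is uniformly K-stable.
\item There are $\delta,C>0$ with $\cM(\varphi,\psi)\ge\delta(J(\varphi)+J(\psi))-C$ for all $\varphi,\psi$.
\item The pair $(a,b)$ is dHYM-stable, and there is $\delta>0$ with $\cM^{\NA}(\cA,\cB)\ge\delta J^{\NA}(\cA)$ for all $\cA,\cB$.
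\item The pair $(a,b)$ is dHYM-stable, and the set of finite energy solutions is nonempty and compact in $\cE^1(\omega_0)$.
\end{enumerate}
\end{thm}

Condition (iii) displays the mixture predicted in \cite{SS}. Theorem \ref{MainThm} follows from an equality of thresholds, which also applies to semistable and unstable pairs.

\begin{thm}\label{ThresholdThm}
Suppose $(a,b)$ is dHYM-stable. Then
\begin{multline*}
\sup\{\delta\in\R:\ \cM_{\red}-\delta J\text{ is bounded below}\}\\
=\sup\{\delta\in\R:\ \cM^{\NA}(\cA,\cB)\ge\delta J^{\NA}(\cA)\text{ for all }\cA,\cB\}.
\end{multline*}
\end{thm}

Both theorems are proved in Section \ref{ProofSec}.

\subsection{The dHYM equation along a degeneration}
Let $\tau$ be the coordinate on $\PP^1$ and $t=-\log|\tau|^2$. A path of potentials $\varphi_t$ is \emph{compatible} with $\cA$ if it extends to a locally bounded semipositive metric on $\cA$ near $\cX_0$. Two compatible paths differ by $O(1)$.

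The functional $\Phi$ is defined by solving a nonlinear equation, so it is not clear that its slope can be computed algebraically. This is the content of our next result.

\begin{thm}\label{SlopeThm}
Suppose $(a,b)$ is dHYM-stable. If $\varphi_t$ is compatible with $\cA$, then
\[
\lim_{t\to\infty}\frac{\Phi(\varphi_t)}t=\inf_{\cB}G^{\NA}(\cA,\cB),
\]
where the infimum is over all test configurations for $b$.
\end{thm}

The proof rests on an a priori estimate for the entropy $\Ent(\psi)=\int\log(\chi^n/\chi_0^n)\,\chi^n$.

\begin{prop}\label{EntropyProp}
Suppose $(a,b)$ is dHYM-stable. Let $\cX$ be smooth, with $\cX_0$ supported on a simple normal crossing divisor, and let $\cA$ be relatively ample. Then there are K\"ahler potentials $\varphi_t$, within $O(\log t)$ of a compatible path, and a constant $C_0$ with the following property. For each $\eps\in(0,\frac12]$ there are $C>0$ and K\"ahler potentials $\psi_t$ such that, for large $t$,
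\[
G(\varphi_t,\psi_t)\le\Phi(\varphi_t)+C_0\,\eps t,\qquad J(\psi_t)+\Ent(\psi_t)\le Ct .
\]
\end{prop}

Proposition \ref{EntropyProp} and Theorem \ref{SlopeThm} are proved in Section \ref{EstimateSec}.

\subsection{Walls}
One might hope that, for a fixed small $\alpha$, it is enough to check \eqref{Bridgeland} and the K-stability of $(X,a)$ separately. This fails near the boundary of the dHYM-stable region. In the next statement we allow the limiting classes to be real.

\begin{thm}\label{WallThm}
Suppose $\Gamma_V=0$ for a subvariety $V$ of codimension at least $3$, and fix $\alpha>0$. Then all rational data sufficiently close to $(a,b,c_k)$ admit test configurations with $\cM^{\NA}(\cA,\cB)<0$. For such data \eqref{system} has no solution.
\end{thm}

\begin{cor}\label{WallCor}
For each $n\ge5$ there is a projective $n$-fold $X$ with ample canonical bundle, and a K\"ahler-Einstein class $a$, with the following property. For every $\alpha>0$ there is a rational class $[B]$, of phase less than $\pi/(n-1)$, such that the dHYM equation is solvable for all K\"ahler forms in $a$, but \eqref{coupled} has no solution.
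\end{cor}

The proofs are in Section \ref{WallSec}.

\section{Convexity and the reduced functional}\label{ReducedSec}

We use the following known results. Those stated for $a$ hold equally for $b$. Geodesics are the usual plurisubharmonic ones, and $d_1$ is the Darvas metric, not divided by the volume.

\begin{enumerate}[(F1),leftmargin=*]
\item (\cite{Dar,BDL,BBJ}.) Geodesics depend $d_1$-continuously on their endpoints, and $\langle\varphi^{n+1}\rangle$ is affine along them. If $\sup\varphi=0$, then the geodesic from $0$ to $\varphi$ has $\sup\varphi_t=0$, and $d_1(0,\varphi)=J(\varphi)+O(1)$. If instead $\langle\varphi^{n+1}\rangle=0$, then $1+d_1(0,\varphi)$ and $1+J(\varphi)$ are comparable. For $\sup\psi'=0$ we have $\int(-\psi')\,\chi^n\le C(1+J(\psi)+J(\psi'))$.

\item (\cite{BB,BDL,BBEGZ}.) The K-energy is lower semicontinuous on $\cE^1$ and convex along geodesics, and $|M-\Ent|\le C(1+J)$. The sets $\{d_1(0,\cdot)\le C,\ M\le C\}$ are compact. Every potential is a $d_1$-limit of smooth K\"ahler potentials with converging K-energy.

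\item (\cite[Theorem 3.6]{BJ}.) There is $\gamma=\gamma(n)\in(0,1)$ such that
\[
|G(\varphi,\psi)-G(\varphi',\psi')|\le C\big(d_1(\varphi,\varphi')+d_1(\psi,\psi')\big)^\gamma R^{1-\gamma},
\]
where $R=1+J(\varphi)+J(\varphi')+J(\psi)+J(\psi')$. The same holds for $J$. Here the cited theorem is applied with reference form $\omega_0+\chi_0$. Since $\omega_0$ and $\chi_0$ are comparable, \cite[Lemma 1.9]{BBEGZ} converts its quasi-distance into the right hand side above.

\item (\cite{BHJ2,BBJ}.) Each test configuration has a compatible geodesic ray starting at $0$. Along compatible paths, $G/t\to G^{\NA}$ and $J/t\to J^{\NA}$. There is a smooth compatible path along which $M/t\to M^{\NA}$.

\item (\cite{Li,BBJ,Tru}.) Let $\varphi_t$ be a geodesic ray from $0$ with $M(\varphi_t)\le Ct$. Then there are test configurations $\cA_j$, with geodesic rays $\varphi^j_t$, such that
\[
\lim_j\lim_t\frac{d_1(\varphi^j_t,\varphi_t)}t=0,\qquad\limsup_jM^{\NA}(\cA_j)\le\lim_t\frac{M(\varphi_t)}t .
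\]
The first limit is Li's theorem that such rays are maximal. The second combines Li's slope inequality with Trusiani's solution of the regularisation conjecture \cite[Corollary A]{Tru}. It is used only in Section \ref{ProofSec}.

\item (\cite{DP2}.) Fix any K\"ahler form $\omega\in a$. The following are equivalent: the pair $(a,b)$ is dHYM-stable; the first equation of \eqref{system} has a K\"ahler solution $\chi\in b$; some K\"ahler form $\chi\in b$ satisfies the \emph{cone condition} $n\chi^{n-1}-\sum_kkc_k\,\chi^{k-1}\wedge\omega^{n-k}>0$. Every K\"ahler solution satisfies the cone condition.
\end{enumerate}

\begin{lem}\label{ConvexLem}
The functional $G$ is convex along pairs of geodesics. A smooth critical point of $\cM$, or of $G(\varphi,\cdot)$ for smooth $\varphi$, is a global minimum.
\end{lem}

\begin{proof}
Along bounded geodesics, the complex Hessian in $\tau$ of an energy pairing is the fibre integral of a product of positive currents. Hence each pairing is convex. The last two terms of \eqref{G} are affine and $c_k\ge0$, so $G$ is convex. This extends to $\cE^1$ by (F1) and (F3).

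Geodesics between smooth K\"ahler potentials are $C^1$ up to the boundary \cite{XChen}. So the initial derivative of $G$ along them is given by the first variation formula. The initial derivative of $M$ is bounded below by its first variation \cite{BB}. Thus a critical point minimises among smooth potentials, and hence on $\cE^1$ by (F2) and (F3).
\end{proof}

Proposition \ref{SmoothProp} follows at once from this lemma and (F6).

The next proof adapts an idea of Collins and Sz\'ekelyhidi \cite{CS}. For fixed $\omega$, the relation between solvability and coercivity is also studied in \cite{CGW}.

\begin{lem}\label{CoerciveLem}
If $(a,b)$ is dHYM-stable, there are $\delta,C>0$ such that
\[
G(\varphi,\psi)\ge\delta J(\psi)-C(1+J(\varphi)).
\]
\end{lem}

\begin{proof}
First let $\varphi=0$. Changing $\chi_0$ alters $G(0,\cdot)$ and $J$ by bounded amounts. So we may assume that $\chi_0$ solves the first equation of \eqref{system} for $\omega_0$.

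Choose $k$ with $c_k>0$, and $\rho>0$ with $\rho\chi_0\le\omega_0$. Put $m_j=\int\psi\,\chi^j\wedge\chi_0^{n-j}$ and
\[
D(\psi)=\frac1{k+1}\sum_{j\le k}m_j-\frac1{n+1}\sum_{j\le n}m_j .
\]
The first variation of $D$ is $\int\dot\psi\,(\chi^k\wedge\chi_0^{n-k}-\chi^n)$. Therefore $0$ is a critical point of $G(0,\cdot)-c_k\rho^{n-k}D$.

Up to a multiple of $\langle\psi^{n+1}\rangle$, this functional is obtained from $G(0,\cdot)$ by replacing $\omega_0^{n-k}$ with $\omega_0^{n-k}-(\rho\chi_0)^{n-k}$ in the $k$-th term. The latter form is a sum of products of closed semipositive $(1,1)$-forms. So the proof of Lemma \ref{ConvexLem} applies, and gives $G(0,\cdot)\ge c_k\rho^{n-k}D$.

Integration by parts shows that $d_j=m_{j-1}-m_j\ge0$. We have $J\le\sum_jd_j$, and
\[
D=\sum_{j=1}^n\Big(\frac{n+1-j}{n+1}-\frac{\max(k+1-j,0)}{k+1}\Big)d_j .
\]
All the coefficients are positive because $k<n$. Hence $G(0,\psi)\ge2\delta J(\psi)$ for some $\delta>0$.

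In general, normalise $\sup\varphi=0$. By (F1), (F3) and Young's inequality,
\begin{align*}
|G(\varphi,\psi)-G(0,\psi)|&\le C(1+J(\varphi))^\gamma(1+J(\varphi)+J(\psi))^{1-\gamma}\\
&\le\delta J(\psi)+C'(1+J(\varphi)).\qedhere
\end{align*}
\end{proof}

By (F3) we also have $G(\varphi,0)\le C(1+J(\varphi))$. So the infimum defining $\Phi(\varphi)$ may be restricted to potentials with
\begin{equation}\label{energyBound}
J(\psi)\le C(1+J(\varphi)),
\end{equation}
and every minimiser satisfies this bound. Using (F3) once more, we get $|\Phi|\le C(1+J)$ and
\begin{equation}\label{PhiHolder}
|\Phi(\varphi)-\Phi(\varphi')|\le C\,d_1(\varphi,\varphi')^\gamma\,(1+J(\varphi)+J(\varphi'))^{1-\gamma}.
\end{equation}
Finally, $\Phi$ is convex along geodesics. Indeed, join almost minimisers at the two endpoints by a geodesic and apply Lemma \ref{ConvexLem}. Thus $\cM_{\red}$ is lower semicontinuous and convex along geodesics.

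\section{A priori estimates and Theorem \ref{SlopeThm}}\label{EstimateSec}

We assume throughout this section that $(a,b)$ is dHYM-stable.

\subsection{Degenerating with bounded curvature}
The fibres of a smooth K\"ahler metric on $\cX$ can have unbounded curvature near the crossings of $\cX_0$. We avoid this by using the metrics of Carlson and Griffiths \cite{CG}.

\begin{lem}\label{CurvatureLem}
Let $(\cX,\cA)$ be as in Proposition \ref{EntropyProp}. There are K\"ahler forms $\omega_t=\omega_0+dd^c\varphi_t$, with $\varphi_t$ within $O(\log t)$ of a compatible path, such that for large $t$
\[
|\mathrm{Rm}(\omega_t)|_{\omega_t}\le C,\qquad e^{-Ct}\omega_0\le\omega_t\le e^{Ct}\omega_0 .
\]
\end{lem}

\begin{proof}
Near $\cX_0$, choose a smooth metric on $\cA$ whose curvature $\Omega$ is K\"ahler. Let $s_i$ be sections defining the components of $\cX_0$, with Hermitian norms scaled to be very small. Then
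\[
\Omega'=\Omega-\sum_idd^c\log\big(-\log|s_i|^2\big)
\]
is a K\"ahler form of Poincar\'e type on the complement of $\cX_0$. Let $\omega_t$ be its restriction to the fibre $\tau=e^{-t/2}$. On this fibre $1\le-\log|s_i|^2\le Ct$, which gives the claim on potentials.

The pullback of a K\"ahler form on $X\times\PP^1$ lies between $C^{-1}|\tau|^N\Omega$ and $C\Omega$, for some $N$. Also $C^{-1}\Omega\le\Omega'\le C|\tau|^{-2}\Omega$. This gives the comparison with $\omega_0$.

Cover $\cX_0$ by finitely many small charts in which $\tau=z_0^{m_0}\cdots z_p^{m_p}$. Given a point $z^*\notin\cX_0$ in such a chart, put $\ell_i=-\log|z_i^*|$. Introduce coordinates $\zeta_i$ by
\[
z_i=z_i^*e^{\ell_i\zeta_i},\qquad|\zeta_i|<\tfrac12,\qquad0\le i\le p,
\]
and keep the remaining $z_j$. In these coordinates $z_i$ and $\log(-\log|s_i|^2)-\log\ell_i$ have bounded derivatives of all orders, uniformly in $z^*$. So $\Omega'$ has uniformly bounded derivatives. It is uniformly equivalent to the Euclidean metric, being of Poincar\'e type.

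The fibre through $z^*$ is the \emph{linear} hyperplane $\sum m_i\ell_i\zeta_i=0$. Hence the restriction of $\Omega'$ to it has uniformly bounded curvature.
\end{proof}

\subsection{Two auxiliary equations}
In terms of $A=\omega^{-1}\chi$, the first equation of \eqref{system} reads
\[
F(A):=\sum_kc_k\binom nk^{-1}\sigma_{n-k}(A^{-1})=1,
\]
where $\sigma_j$ is the $j$-th elementary symmetric function. The cone condition says that the limit of $F$ is less than $1$ when any one eigenvalue tends to infinity.

The function $F$ is decreasing, and $F(sA)\le s^{-n}F(A)$ for $s\le1$. At $A=\operatorname{diag}(\lambda_i)$, put $f_i=-\partial F/\partial\lambda_i$. Then $\sum f_i\lambda_i\le nF(A)$. We also need the following well-known inequality, see for instance \cite{FLM}. For every complex matrix $H$,
\begin{equation}\label{strongConvexity}
D^2F(H,H^*)\ge\sum_{i,j}f_i\,\frac{|H_{ij}|^2}{\lambda_j}.
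\end{equation}
To see this, let $g(z)=I+zHA^{-1}$. The function
\[
\sigma_j\big((gAg^*)^{-1}\big)=\big\|\Lambda^j(A^{-1/2}g^{-1})\big\|^2
\]
is subharmonic in $z$, and $gAg^*=A+zH+\bar zH^*+|z|^2HA^{-1}H^*$. Applying $\partial_z\partial_{\bar z}$ at $z=0$ gives \eqref{strongConvexity}. In particular $F$ is convex. All of this holds for any choice of nonnegative coefficients.

Let $F_0=q_0\,\sigma_n(A^{-1})$ and $F_1=q_1\,\sigma_1(A^{-1})$, where $q_0,q_1>0$ are fixed by $\int F_i\,\chi^n=b^n$. Given $\eps\in(0,\frac12]$, define
\[
P=(1-\eps)F+\eps F_0,\qquad Q=(1-\beta)F+\beta F_1,\qquad0<\beta\le\eps/8 .
\]
The solution of $F=1$ with respect to $\omega_0$ satisfies the cone condition for $P$. By compactness of $X$ it also satisfies the cone condition for $Q$, if $\beta$ is small. Fix such a $\beta$.

By (F6), for each $t$ there are K\"ahler forms $\chi=\chi_0+dd^c\psi$ and $\chi'=\chi_0+dd^c\psi'$ with
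\[
P(\omega_t^{-1}\chi)=1,\qquad Q(\omega_t^{-1}\chi')=1,\qquad\sup\psi=\sup\psi'=0 .
\]
We will show that $\psi_t=\psi$ satisfies Proposition \ref{EntropyProp}. The potential $\psi'$ serves as a barrier. From now on constants may depend on $\eps$, but not on $t$.

Section \ref{ReducedSec} applies to the functionals $G_P$, $G_Q$, $G_0$ associated with $P$, $Q$, $F_0$. Since $J(\varphi_t)\le Ct$, Lemma \ref{ConvexLem} and \eqref{energyBound} give
\begin{equation}\label{linearEnergy}
J(\psi)+J(\psi')\le Ct .
\end{equation}
Let $\psi_*$ minimise $G(\varphi_t,\cdot)$. As $\psi$ minimises $G_P=(1-\eps)G+\eps G_0$, we have
\[
(1-\eps)\big(G(\varphi_t,\psi)-\Phi(\varphi_t)\big)\le\eps\big(G_0(\varphi_t,\psi_*)-G_0(\varphi_t,\psi)\big).
\]
The first term in the last bracket is at most a multiple of $t$, by \eqref{energyBound} for $G$ and (F3). The same is true of $-G_0(\varphi_t,\psi)$, by Lemma \ref{CoerciveLem} for $G_0$. Neither multiple depends on $\eps$. This proves the first inequality of Proposition \ref{EntropyProp}.

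\subsection{The entropy bound}
Write $\omega=\omega_t$, $u=\psi-\psi'$ and $w=\tr_\omega\chi$. The following computation is modelled on \cite{SW,FLM}. What matters here is that its constants are independent of $t$.

\begin{lem}\label{C2Lem}
There are constants $\Lambda,C$ such that $w\le Ce^{\Lambda(u-\min u)}$.
\end{lem}

\begin{proof}
At a given point choose an $\omega$-unitary frame in which $A=\omega^{-1}\chi$ is diagonal, with largest eigenvalue $\lambda_1$. Let $p_i=-\partial P/\partial\lambda_i>0$ and $Lv=\sum_ip_i\,(dd^cv)_{i\bar i}$.

Differentiate $P(A)=1$ twice, using the Levi-Civita connection of $\omega$. By \eqref{strongConvexity}, the identity $\nabla_k\chi_{i\bar k}=\nabla_i\chi_{k\bar k}$ and the Cauchy-Schwarz inequality,
\[
\sum_{i,k}p_i\nabla_{\bar k}\nabla_k\chi_{i\bar i}\ge\sum_{i,j,k}p_i\frac{|\nabla_k\chi_{i\bar j}|^2}{\lambda_j}\ge\sum_{i,k}p_i\frac{|\nabla_i\chi_{k\bar k}|^2}{\lambda_k}\ge\sum_ip_i\frac{|\nabla_iw|^2}w .
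\]
Since $\chi$ is closed and the curvature of $\omega$ is uniformly bounded, we have $\nabla_{\bar k}\nabla_k\chi_{i\bar i}=\nabla_{\bar i}\nabla_i\chi_{k\bar k}+O(w)$. Therefore
\begin{equation}\label{Llogw}
L\log w\ge-C_1\sum_ip_i .
\end{equation}

Now let $A'=\omega^{-1}\chi'$. The equation $Q(A')=1$ implies
\[
A'\ge\beta q_1I,\qquad F(A')\le(1-\beta)^{-1}<1+\eps/4 .
\]
Hence $A'-\eta I\ge(1-\eta/(\beta q_1))A'$. So there is a constant $\eta\in(0,\beta q_1/2]$, independent of $t$ and of the point, with $F(A'-\eta I)\le1+\eps/4$.

Put $A''=A'-\eta I+Ne_1e_1^*$. Then $\det A''\ge N(\beta q_1/2)^{n-1}$, so we can fix $N$ such that $F_0(A'')\le1/4$. It follows that
\[
P(A'')\le(1-\eps)(1+\eps/4)+\eps/4\le1-\eps/2 .
\]
Convexity of $P$ gives $\sum_ip_i(A''_{ii}-\lambda_i)\ge P(A)-P(A'')\ge\eps/2$. In other words,
\[
L(-u)\ge\eta\sum_ip_i-Np_1+\eps/2 .
\]
We have $p_1\le n/\lambda_1\le n^2/w$. So $L(-u)\ge\eta\sum_ip_i$ wherever $w\ge2n^2N/\eps$.

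Take $\Lambda=(C_1+1)/\eta$. By \eqref{Llogw}, $L(\log w-\Lambda u)>0$ wherever $w\ge2n^2N/\eps$. Thus $w<2n^2N/\eps$ at a maximum point of $\log w-\Lambda u$, and the lemma follows.
\end{proof}

The idea of feeding such an estimate back into a zero order bound goes back to Weinkove \cite{Wei}. Our metrics may collapse, but we can afford to lose exponential factors in volumes.

\begin{lem}\label{C0Lem}
We have $\min u\ge-Ct$.
\end{lem}

\begin{proof}
The function $v=e^{-\Lambda(u-\min u)}$ takes values in $(0,1]$ and equals $1$ at some point $x$. Since $\Delta_\omega u\le w$, Lemma \ref{C2Lem} gives $\Delta_\omega v\ge-\Lambda vw\ge-C_2$.

We use the mean value inequality under a lower Ricci bound. It provides a uniform constant $C_3$ such that, for $\rho\le1$, a positive function $f$ with $\Delta_\omega f\ge-\rho^{-2}f$ satisfies
\[
f(x)\le\frac{C_3}{\operatorname{vol}B(x,\rho)}\int_{B(x,\rho)}f .
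\]
This is \cite{LiS}, applied to the product of $f$ with an exponential, which is subharmonic on $X\times\R$.

Take $f=v+1/(2C_3)$, and fix $\rho\le1$ with $\rho^{-2}\ge2C_2C_3$. We find that the average of $v$ on $B(x,\rho)$ is at least $1/(2C_3)$. So the set $S=\{v\ge1/(4C_3)\}$ fills a fixed proportion of this ball. By Lemma \ref{CurvatureLem} the ball contains an $\omega_0$-ball of radius $\rho e^{-Ct}$, and the two volume forms agree up to a factor $e^{Ct}$. Hence $\int_S\omega_0^n\ge e^{-Ct}$.

On $S$ we have $\psi\le u\le\min u+C$, because $\psi'\le0$. By \cite{Tian} there is $\gamma_0>0$, depending only on $(X,\chi_0)$, with $\int_Xe^{-\gamma_0\psi}\omega_0^n\le C$. Restricting this integral to $S$ gives $e^{-\gamma_0\min u}\le e^{Ct}$.
\end{proof}

The two lemmas, and $\psi\le0$, give $\log w\le Ct-\Lambda\psi'$. Also $\chi^n\le w^n\omega^n\le e^{Ct}w^n\chi_0^n$. By (F1) and \eqref{linearEnergy},
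\[
\Ent(\psi)\le Ct+n\Lambda\int_X(-\psi')\,\chi^n\le C't .
\]
This completes the proof of Proposition \ref{EntropyProp}.

\subsection{Proof of Theorem \ref{SlopeThm}}
By \eqref{PhiHolder} we may take $\varphi_t$ to be the geodesic ray of $\cA$ starting at $0$. The limit $\sigma=\lim\Phi(\varphi_t)/t$ then exists by convexity. By (F4), $\sigma\le G^{\NA}(\cA,\cB)$ for every $\cB$. We must prove the opposite inequality for the infimum.

Suppose first that $(\cX,\cA)$ is as in Proposition \ref{EntropyProp}, and fix $\eps$. The potentials in that proposition differ from $\varphi_T$ by $O(\log T)$. By (F3) and \eqref{PhiHolder}, this changes $G$ and $\Phi$ by $o(T)$. So for large $T$ we have $\psi_T$, with $\sup\psi_T=0$, such that
\[
G(\varphi_T,\psi_T)\le(\sigma+C_0\eps+o(1))\,T,\qquad d_1(0,\psi_T)\le CT,\qquad M_b(\psi_T)\le CT .
\]
Here $M_b$ is the K-energy of the class $b$, and we used (F2).

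Let $(\psi^T_t)_{0\le t\le T}$ be the geodesic from $0$ to $\psi_T$. By convexity,
\[
G(\varphi_t,\psi^T_t)\le(\sigma+C_0\eps+o(1))\,t,\qquad d_1(0,\psi^T_t)\le Ct,\qquad M_b(\psi^T_t)\le Ct .
\]
For fixed $t$ these potentials lie in a compact set, by (F2). By the Arzel\`a-Ascoli theorem and (F1), a subsequence converges to a geodesic ray $\psi^\infty_t$, possibly constant. It satisfies
\[
G(\varphi_t,\psi^\infty_t)\le(\sigma+C_0\eps)\,t,\qquad M_b(\psi^\infty_t)\le Ct .
\]
Apply (F5) to this ray to obtain test configurations $\cB_j$ for $b$. Dividing (F3) by $t$ and using (F4), we get $\limsup_jG^{\NA}(\cA,\cB_j)\le\sigma+C_0\eps$. Since $\eps$ is arbitrary, the theorem holds in this case.

In general, pass to an equivariant log resolution $\cX$. It carries a relatively ample test configuration $\mathcal H$ for $a$, obtained by subtracting a small exceptional divisor from $a$. The case just proved applies to $\cA_s=(1-s)\cA+s\mathcal H$ for rational $s\in(0,1)$. Compatible paths for $\cA_s$ and $\cA$ differ by $O(st+1)$. So by \eqref{PhiHolder} the slopes $\sigma_s$ converge to $\sigma$ as $s\to0$.

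Choose $\cB_s$ with $G^{\NA}(\cA_s,\cB_s)\le\sigma_s+s$. Taking slopes in Lemma \ref{CoerciveLem} shows that $J^{\NA}(\cB_s)$ is bounded. Taking slopes in (F3) then gives $G^{\NA}(\cA,\cB_s)\le\sigma_s+s+Cs^\gamma$, which tends to $\sigma$. \qed

\section{Proof of Theorems \ref{MainThm} and \ref{ThresholdThm}}\label{ProofSec}

We begin with Theorem \ref{ThresholdThm}. Call its two sides $\delta_{\rm an}$ and $\delta_{\rm alg}$. Since $\cM\ge\cM_{\red}$, taking slopes as in (F4) gives $\delta_{\rm an}\le\delta_{\rm alg}$.

Conversely, let $\delta<\delta_{\rm alg}$, and suppose that $\cM_{\red}-\delta J$ is unbounded below. Choose $\varphi_j$ with $\sup\varphi_j=0$ and $\cM_{\red}(\varphi_j)\le\delta J(\varphi_j)-j$. Because $\cM_{\red}\ge-C(1+J)$, the distances $d_1(0,\varphi_j)$ tend to infinity.

Along the unit speed geodesic from $0$ to $\varphi_j$, convexity and (F1) give $\cM_{\red}\le C+\delta t$. Since $|\Phi|\le C(1+J)$, we also have $M\le C(1+t)$. By (F2), a subsequence of these geodesics converges to a ray $\varphi_t$ with
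\[
\cM_{\red}(\varphi_t)\le C+\delta t,\qquad J(\varphi_t)=t+O(1).
\]

Let $\cA_j$ be the test configurations given by (F5). By (F3) we have $J^{\NA}(\cA_j)\to1$. By \eqref{PhiHolder} and Theorem \ref{SlopeThm},
\[
\inf_{\cB}G^{\NA}(\cA_j,\cB)\longrightarrow\lim_t\frac{\Phi(\varphi_t)}t .
\]
Adding the inequality for $M^{\NA}$ in (F5), we obtain $\limsup_j\inf_{\cB}\cM^{\NA}(\cA_j,\cB)\le\delta$. This contradicts $\delta<\delta_{\rm alg}$, and proves Theorem \ref{ThresholdThm}. \qed

\medskip

We turn to Theorem \ref{MainThm}. The implication (ii)$\Rightarrow$(i) follows from (F4).

For (i)$\Rightarrow$(iii) we only need to check dHYM-stability. We use deformation to the normal cone, as Lejmi and Sz\'ekelyhidi \cite{LS} do for the J-equation. Let $V$ have codimension $m$, and let $\cX$ be the normalised blow-up of $X\times\PP^1$ along $V\times\{0\}$, with exceptional Cartier divisor $E$. If $D$ is a product of $n+1-j$ classes pulled back from $X$, then
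\begin{equation}\label{Segre}
(-E)^j\cdot D=0\quad(0\le j\le m),\qquad(-E)^{m+1}\cdot D=-D\cdot V .
\end{equation}
Take $\cA=a$ and $\cB=b-sE$, with $s>0$ small and rational. Then $M^{\NA}(\cA)=0$, and \eqref{Segre} gives
\begin{align*}
G^{\NA}(\cA,\cB)&=\frac{s^{m+1}}{m+1}\,\Gamma_V+O(s^{m+2}),\\
J^{\NA}(\cB)&=\frac{s^{m+1}}{m+1}\binom nm\,b^{n-m}\cdot V+O(s^{m+2}).
\end{align*}
So (i) forces $\Gamma_V>0$.

Assume (iii). By Theorem \ref{ThresholdThm} there is $\delta>0$ with
\begin{equation}\label{redCoercive}
\cM_{\red}\ge\delta J-C .
\end{equation}
In particular $\cM(\varphi,\psi)\ge\delta J(\varphi)-C$. By Lemma \ref{CoerciveLem} and (F2), we also have $\cM(\varphi,\psi)\ge\delta'J(\psi)-C(1+J(\varphi))$. A suitable convex combination of these two inequalities gives (ii).

It remains to show, for a dHYM-stable pair, that \eqref{redCoercive} is equivalent to (iv). Normalise potentials by $\langle\varphi^{n+1}\rangle=0$, a condition preserved along geodesics. If \eqref{redCoercive} holds, then the sublevel sets of $\cM_{\red}$ are compact, by (F1), (F2) and \eqref{PhiHolder}. This gives (iv).

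Conversely, let $\varphi_*$ be a minimiser and suppose that \eqref{redCoercive} fails for every $\delta>0$. Then there are $\varphi_j$ with
\[
\cM_{\red}(\varphi_j)\le\frac{d_1(\varphi_*,\varphi_j)}j-j,
\]
and necessarily $d_1(\varphi_*,\varphi_j)\to\infty$. Fix $t>0$. For large $j$, the point at distance $t$ on the geodesic from $\varphi_*$ to $\varphi_j$ satisfies $\cM_{\red}\le\cM_{\red}(\varphi_*)+t/j$. By (F2), these points subconverge to a minimiser at distance $t$ from $\varphi_*$. So the set of minimisers is unbounded, and (iv) fails. Since \eqref{redCoercive} is equivalent to (iii) by Theorem \ref{ThresholdThm}, the proof is complete. \qed

\section{Proof of Theorem \ref{WallThm} and Corollary \ref{WallCor}}\label{WallSec}

Let $V$ have codimension $m\ge3$, with $\Gamma_V=0$, and let $\cX$, $E$ be as in \eqref{Segre}. We now degenerate both classes, at different rates:
\[
\cA=a-yE,\qquad\cB=b-sE,\qquad0<y\le s\ll1 .
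\]
The divisor $K_{\cX/\PP^1}+\cX_{0,\red}-\cX_0$ is the pullback of $K_X$ plus a divisor lying over $V\times\{0\}$. Hence $M^{\NA}(\cA)=O(y^m)$.

By \eqref{Segre}, $G^{\NA}(\cA,\cB)$ is a polynomial in $(y,s)$ with no terms of total degree below $m+1$. The coefficient of $s^{m+1}$ is $\Gamma_V/(m+1)=0$. The coefficient of $ys^m$ is $-K$, where
\[
K=\sum_{k\ge m-1}c_k\,\frac{n-k}{k+1}\binom{k+1}m\,b^{k+1-m}a^{n-k-1}\cdot V .
\]
Since $\Gamma_V=0$, some $c_k$ with $k\ge m$ is positive, and so $K>0$. Therefore
\[
\cM^{\NA}(\cA,\cB)=-\alpha K\,ys^m+O\big(y^m+y^2s^{m-1}+s^{m+2}\big).
\]
Take $s=\eps^4$ and $y=\eps^7$. The main term has order $\eps^{4m+7}$, and the errors have orders $\eps^{7m}$, $\eps^{4m+10}$, $\eps^{4m+8}$. As $m\ge3$, we get $\cM^{\NA}<0$ for small rational $\eps$.

Fix such an $\eps$. Relative ampleness and the inequality $\cM^{\NA}<0$ persist for nearby data. For nearby rational data, $\cM$ is then unbounded below by (F4). By Proposition \ref{SmoothProp} there is no solution. This proves Theorem \ref{WallThm}. \qed

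\medskip

For Corollary \ref{WallCor}, let $Y$ be the bundle of one-dimensional quotients of $\cO\oplus\cO(2)^{\oplus(n-2)}$ over $\PP^2$. Its tautological class $H$ is globally generated. The associated morphism contracts a section $V_0\cong\PP^2$ to a point and is an isomorphism elsewhere. The normal bundle of $V_0$ is $\cO(-2)^{\oplus(n-2)}$, so $K_Y|_{V_0}=\cO(2n-7)$ is ample. Thus $H+K_Y/N$ is ample for large $N$.

Let $X\to Y$ be the double cover branched along a general member of $|2NH|$. The branch divisor misses $V_0$, so the preimage of $V_0$ consists of two disjoint planes $V,V'$, of codimension $n-2\ge3$. The class $a=H+K_Y/N=K_X/N$ is ample on $X$, and so contains a K\"ahler-Einstein metric.

Fix a rational $\lambda$ with $n\arccot\lambda<\pi/(n-1)$. For $x\in(0,1]$ consider the ample classes
\[
h_x=H+xK_Y/N,\qquad[B_x]=\lambda h_x .
\]
The augmented base locus of $H$ on $Y$ is $V_0$. So, given a rational $\eta>0$, for large $N$ and all rational $x$ the classes $(1+\eta)h_x-a$ and $(1+\eta)a-h_x$ have stable base locus in $V\cup V'$.

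Let $W\subset X$ be a subvariety of dimension $p$ not contained in $V\cup V'$. Then replacing one factor $a$ by $h_x$ in $a^jh_x^{p-j}\cdot W$ changes this number by a factor of at most $1+\eta$ in either direction. Consequently, as $N\to\infty$,
\[
([B_x]+\ii a)^p\cdot W=\big((\lambda+\ii)^p+o(1)\big)\,a^p\cdot W,
\]
uniformly in $W$ and $x$. Fix $N$ large. Taking $W=X$, we see that the phase $\theta(x)$ is close to $n\arccot\lambda$, and so is less than $\pi/(n-1)$. Taking $p<n$, we see that \eqref{Bridgeland} holds for all such $W$ and all $x$.

If $W\subset V\cup V'$, then $H|_W=0$, and so $([B_x]+\ii a)^p\cdot W=(\lambda x+\ii)^p\,a^p\cdot W$. Hence \eqref{Bridgeland} holds for these $W$ as long as $2\arccot(\lambda x)<\theta(x)$. This inequality is true at $x=1$ and false for small $x$. Let $x_0$ be the largest value at which equality holds.

For $x\in[x_0,1]$ we have $\lambda x>\cot\theta(x)$. So $b=[B_x]-\cot\theta(x)\,a$ is a positive multiple of some $h_{x'}$ with $x'\in(0,1]$, and is ample. The pair $(a,b)$ is dHYM-stable for $x>x_0$, and $\Gamma_V=0$ at $x_0$. Given $\alpha>0$, take a rational $x>x_0$ sufficiently close to $x_0$. By (F6) the dHYM equation is solvable for every K\"ahler form in $a$. By Theorem \ref{WallThm}, whose proof is locally uniform in the coupling constant, the coupled equations \eqref{coupled} have no solution. \qed

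\end{document}
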